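\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Nonextensive Reaction Rate at Every Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kramers' escape problem is solved at every value of the friction for a particle whose bath maintains a Tsallis distribution. The rate is given by one closed formula with no adjustable constant. We prove that its relative error tends to zero in the high barrier limit, uniformly over the whole friction axis, turnover included. The Arrhenius factor becomes a power law, and the turnover is governed by the effective temperature $T+(q-1)\Delta V$ at the top of the barrier. For $q=1$ the result proves the Mel'nikov--Meshkov formula, which to our knowledge had only formal derivations. We also prove, for friction and temperature that are not exponentially extreme, that the survival probability is asymptotically an ordinary exponential with this rate.
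\end{abstract}
\maketitle

\section{Introduction}

In the statistics of Tsallis \cite{Tsallis}, the Boltzmann weight is replaced by a power law with an index $q$, and the usual theory is recovered at $q=1$. Such weights have a simple dynamical origin. They are the stationary states of a Brownian particle whose noise strength is linear in its energy \cite{Du1}. One can therefore ask how fast a reaction proceeds in such a bath.

For an ordinary bath, Kramers \cite{Kramers} found that the escape rate grows with the friction at low viscosity and falls at high viscosity. Mel'nikov and Meshkov \cite{MM} described the turnover between these regimes by treating the energy as a Gaussian random walk. They multiplied the resulting factor by Kramers' moderate friction rate to cover all viscosities. This theory has been extended, refined and rederived \cite{PGH,HTB,PA,Gould} by perturbative arguments. The rigorous results known to us, spectral \cite{HHS} and probabilistic \cite{LRS}, hold in any dimension but keep the friction fixed as the temperature tends to zero. They do not reach the crossover to energy diffusion, where the friction is proportional to the temperature.

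Ba\u{g}c\i\ \cite{Bagci} introduced a nonextensive rate by postulating a $q$-exponential survival probability and taking the inverse mean lifetime. This gives $(2-q)$ times the ordinary rate, which he evaluated in the two limits of viscosity. Du and Zhou later started from the dynamics of Ref.~\cite{Du1}. They treated transition state theory \cite{Du2}, energy diffusion \cite{ZD1} and overdamped motion \cite{ZD2}. The work closest to ours is their formula for low to intermediate damping \cite{ZD3}. It contains an undetermined constant of order one and tends to a nonzero limit at large friction, where a separate expression has to be used.

In the next Section we keep the definition of the rate in Ref.~\cite{Bagci} and calculate it from the dynamics of Ref.~\cite{Du1}. Theorem 1 gives the rate at all viscosities, with an error that vanishes uniformly. Theorem 2 gives the survival probability. The estimates on trajectories are proved in the Appendices.

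\section{Nonextensive Reaction Rates}

A particle of unit mass has position $x$, velocity $v$ and energy $E=v^2/2+V(x)$. We write $z=(x,v)$, $k_B=1$ and $\beta=1/T$. The potential is a smooth double well with three nondegenerate critical points, bounded $V''$ and quadratic growth at infinity. The reactant minimum $x_0<0$ and the barrier at the origin satisfy
\begin{equation}
V(x_0)=0,\quad V''(x_0)=\omega_0^2,\qquad V(0)=\Delta V,\quad V''(0)=-\omega^2 .
\end{equation}
The second minimum is at $x_1>0$, with $V(x_1)>0$. Fix any $a\in(0,\Delta V)$ and $b\in(0,x_1)$. Reactants and products are the sets
\begin{equation}
A=\{x<0,\ E\le a\},\qquad B=\{x\ge b\}.
\end{equation}
The potential beyond $b$ serves only to return the particle. A deep product well is covered by placing $b$ near the barrier and modifying $V$ beyond it. The well $\Omega=\{x<0,\ E<\Delta V\}$ is bounded by the separatrix, and its area is the action $S=\oint v\,dx$.

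The motion obeys the It\^o equations
\begin{equation}\label{sde}
dx=v\,dt,\qquad dv=-[V'(x)+\eta v]\,dt+\sqrt{2\eta\Theta(E)}\,dW,\qquad
\Theta(E)=\frac{T+(q-1)E}{2-q},
\end{equation}
with $q<2$ and friction $\eta>0$. This is the model of Ref.~\cite{Du1}, whose friction coefficient is $\eta/(2-q)$. With $\exp_q(y)=[1+(1-q)y]_+^{1/(1-q)}$, put
\begin{equation}
\rho(E)=\exp_q(-\beta E),\qquad \rho_b=\rho(\Delta V),\qquad Z=\int\rho\,dx\,dv .
\end{equation}
Since $(\rho\Theta)'=-\rho$, the generator is
\begin{equation}\label{gen}
L=v\partial_x-V'\partial_v+\frac{\eta}{\rho}\,\partial_v\,\rho\Theta\,\partial_v .
\end{equation}
One finds $L\rho^{-1}=\eta\rho^{-1}/(2-q)$. Hence the particle never reaches infinity, nor the cutoff $\rho=0$ that exists for $q<1$. The density $\rho/Z$ is stationary, and the stationary process is invariant under time reversal combined with $v\to-v$. The operator $L$ is hypoelliptic and $\{\rho>0\}$ is connected. We use the standard consequences that the process is ergodic and that
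\begin{equation}
h(z)=\PP_z(B\text{ is reached before }A)
\end{equation}
is smooth outside $A\cup B$.

A \emph{life} begins when the particle first enters $A$ after a visit to $B$, and ends when it next enters $B$. Let $p_q(t)$ be the fraction of lives longer than $t$ in the stationary process, and $\widehat p_q$ its Laplace transform. Let $\nu$ be the number of lives per unit time, and let $I$ equal 1 during a life and 0 otherwise. As in Ref.~\cite{Bagci}, the rate is the inverse mean lifetime,
\begin{equation}\label{def}
r_q=\frac{p_q(0)}{\widehat p_q(0)}=\frac{\nu}{\PP(I=1)} .
\end{equation}
The second equality is the ergodic theorem. It identifies $r_q$ with Kramers' flux over population.

Kramers' assumption is that the barrier is high compared with the noise. Here the noise at the barrier is measured by
\begin{equation}
\eps=T+(q-1)\Delta V>0 .
\end{equation}
By the \emph{high barrier limit} we mean $\eps\to0$ with $T\le K\eps$, for fixed $V,a,b$ and $K\ge1$. For $q\ge1$ the condition $T\le K\eps$ is automatic, and $(q-1)\beta\Delta V$ may be arbitrarily large. In this limit
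\begin{equation}\label{theta}
|q-1|\le C\eps,\qquad \Theta(E)\le C\eps(1+E),\qquad \Theta(E)/\eps=1+O(\eps+|E-\Delta V|).
\end{equation}
Here and below $c$ and $C$ are positive constants that do not change along the limit being taken. Define
\begin{equation}
\lambda=\sqrt{\omega^2+\frac{\eta^2}{4}}-\frac{\eta}{2},\qquad
\delta=\frac{\eta S}{\eps},\qquad
\Upsilon(\delta)=\exp\Big[-\sum_{n=1}^\infty\frac1n\,\mathrm{erfc}\Big(\frac{\sqrt{n\delta}}{2}\Big)\Big].
\end{equation}
The function $\Upsilon$ is the depopulation factor of Ref.~\cite{MM}. It is continuous and positive, tends to 1 at infinity, and satisfies $\Upsilon(\delta)/\delta\to1$ at zero (Appendix C).

\medskip
\noindent\textbf{Theorem 1.} \emph{In the high barrier limit,}
\begin{equation}\label{main}
r_q=[1+o(1)]\;\frac{\omega_0}{2\pi}\,\frac{\lambda}{\omega}\;
\Upsilon\!\left(\frac{\eta S}{T+(q-1)\Delta V}\right)\big[\exp_q(-\beta\Delta V)\big]^{2-q},
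\end{equation}
\emph{where the error is uniform in $q$, $T$ and $0<\eta<\infty$.}
\medskip

To prove this, we first remove the population of the well. Rescale $x-x_0$ and $v$ by $\sqrt T$. We have $E\ge c[(x-x_0)^2+v^2]$, and $\exp_q(-y)\le(1+y/3)^{-3}$ for $y\ge0$ and $q\le4/3$. Dominated convergence gives $Z\sim2\pi T/\omega_0$ and $\PP(I=1)\ge\PP(z\in A)\to1$. Neither estimate involves $\eta$. Since $\rho_b\eps/T=\rho_b^{2-q}$, it remains to show that
\begin{equation}\label{kappa}
\kappa\equiv\frac{\nu Z}{\rho_b\eps}=[1+o(1)]\,\frac{\lambda}{\omega}\,\Upsilon(\delta).
\end{equation}

Let $f$ be smooth and bounded, with bounded derivatives. Suppose that it equals a constant $f_A$ on $\partial A$ and a constant $f_B$ on the entrance $\{x=b,\ v\ge0\}$ of $B$. The stationary quantity $If(z)$ jumps by $f_A$ when a life begins and by $-f_B$ when it ends. It\^o's formula therefore gives $\EE[I\,Lf]=\nu(f_B-f_A)$. By time reversal $\PP(I=1\,|\,z)=1-h(x,-v)$, and by stationarity $\EE[Lf]=0$. Thus
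\begin{equation}\label{flux}
(f_B-f_A)\,\nu Z=-\int\rho\,h(x,-v)\,Lf\,dx\,dv .
\end{equation}
Identities of this kind are used in transition path theory \cite{EVE} and in Ref.~\cite{LRS}.

We make two choices of $f$. Letting $f$ tend to a step at $x=0$ gives the familiar reactive flux formula \cite{HTB,Gould},
\begin{equation}\label{step}
\kappa=\int_{-\infty}^{\infty}Y\exp_q(-Y^2/2)\,h(0,\sqrt\eps\,Y)\,dY .
\end{equation}
For the second choice, let $\chi(E)$ fall smoothly from 1 to 0 just below $\Delta V$. Take $f=F(E)$ in $\Omega$ with $F'=\chi\,(\rho_b/\rho)'$, and continue $f$ by a constant outside $\Omega$. Equation (\ref{gen}) gives $\rho Lf=\eta\rho_b(\chi+v^2\chi')/(2-q)$ in $\Omega$. As $\chi$ tends to a step, Eq.~(\ref{flux}) becomes
\begin{equation}\label{sep}
\Big[1-\frac{\rho_b}{\rho(a)}\Big]\kappa=\frac{\delta}{2-q}
\left[\frac1S\oint_{\partial\Omega}h\,v\,dx-\frac1S\int_\Omega h\,dx\,dv\right].
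\end{equation}
Both formulas are exact. The second has the small factor $\delta$ already extracted, so pointwise limits of $h$ suffice however fast the friction vanishes.

If Eq.~(\ref{kappa}) were not uniform, it would fail along a sequence with $\eps\to0$ that belongs to one of the following five cases.

(i) $\eta\to\infty$. Put $X=(x+v/\eta)/\sqrt\eps$ and $Y=v/\sqrt\eps$. Take $f=\varphi(X)$, where $\varphi$ rises smoothly from 0 to 1 on $[-1,1]$. Then
\[
\eta Lf=-\eps^{-1/2}V'(x)\varphi'+(\Theta/\eps)\varphi''\longrightarrow\omega^2X\varphi'+\varphi'' .
\]
On $|X|\le1$ we have $|\eta Lf|\le C(1+Y^2)$ and $(E-\Delta V)/\eps\ge Y^2/4-C$. Hence $\rho/\rho_b=\exp_q[-(E-\Delta V)/\eps]\le C(1+Y^2)^{-3}$. Appendix B shows that $h(x,-v)\to\Phi(\omega X)$, where $\Phi$ is the standard normal distribution function. Dominated convergence in Eq.~(\ref{flux}) and an integration by parts give
\[
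\eta\kappa\longrightarrow-\sqrt{2\pi}\int\Phi(\omega X)\big(e^{\omega^2X^2/2}\varphi'\big)'dX=\omega .
\]
This is Eq.~(\ref{kappa}), because $\lambda/\omega\sim\omega/\eta$ and $\Upsilon\to1$.

(ii) $\eta\to\eta_0\in(0,\infty)$. Appendix B gives $h(0,\sqrt\eps Y)\to\Phi(Y\sqrt{\lambda/\eta_0})$, with $\lambda$ evaluated at $\eta_0$. By Eq.~(\ref{step}), $\kappa\to(1+\eta_0/\lambda)^{-1/2}$. This equals $\lambda/\omega$, since $\lambda(\lambda+\eta_0)=\omega^2$.

(iii) $\eta\to0$ and $\delta\to\infty$. Appendix B gives $h(0,\sqrt\eps Y)\to\mathbf 1_{Y>0}$ for $Y\ne0$. Hence $\kappa\to1$.

(iv) $\delta\to\delta_0\in(0,\infty)$. Let $\xi_n$ be a random walk from 0 with Gaussian steps of mean $-\delta_0$ and variance $2\delta_0$, and let $M=\max_{n\ge1}\xi_n$. Appendix C shows, for $Y>0$, that
\begin{equation}\label{walk}
h(0,\sqrt\eps\,Y)\to1,\qquad h(0,-\sqrt\eps\,Y)\to\PP(Y^2/2+M>0).
\end{equation}
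Then Eq.~(\ref{step}) gives $\kappa\to\int_0^\infty e^{-w}\PP(w+M<0)\,dw=\EE(1-e^M)_+$. The same Appendix evaluates this as $\Upsilon(\delta_0)$.

(v) $\delta\to0$. Appendix A gives $h\to0$ at each point of $\Omega$. Appendix C gives $h\to1$ at each point of $\partial\Omega$ other than the saddle. Also $\rho_b/\rho(a)\le e^{-c/\eps}$. Hence Eq.~(\ref{sep}) gives $\kappa/\delta\to1$.

In the last three cases $\lambda/\omega\to1$. Equation (\ref{kappa}) therefore holds in all five, and Theorem 1 is proved.

The two limits of viscosity follow at once. In the overdamped case $\eta\gg\omega$,
\begin{equation}\label{high}
r_q\simeq\frac{\omega_0\omega}{2\pi\eta}\,\big[\exp_q(-\beta\Delta V)\big]^{2-q},
\end{equation}
and in the underdamped case $\eta S\ll\eps$,
\begin{equation}\label{low}
r_q\simeq\frac{\omega_0}{2\pi}\,\eta\beta S\,\exp_q(-\beta\Delta V).
\end{equation}
For $q=1$, and with the harmonic estimate $S\approx2\pi\Delta V/\omega_0$, these are the two Kramers rates from which Ref.~\cite{Bagci} starts.

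Finally we turn to the survival probability. Let $\tau_B$ be the time of first arrival in $B$, and put $\Lambda=(\eta+\eta^{-1})/T$ in any fixed units. The following is proved in Appendix D.

\medskip
\noindent\textbf{Theorem 2.} \emph{In the high barrier limit with $\eps\ln\Lambda\to0$,}
\begin{equation}\label{surv}
\sup_{z\in A}\ \sup_{t\ge0}\ \big|\PP_z(\tau_B>t)-e^{-r_qt}\big|\longrightarrow0 .
\end{equation}
\emph{In particular, $p_q(t)-e^{-r_qt}\to0$ uniformly in $t$.}
\medskip

The extra condition allows $\eta$ to scale as any positive or negative power of $\eps$. It thus leaves room for all five regimes above.

\section{RESULTS AND DISCUSSIONS}

Equation (\ref{main}) gives the nonextensive rate from vanishing to infinite viscosity. It does not depend on the arbitrary levels $a$ and $b$. By Theorem 2, the same rate governs the decay from every starting point in $A$. At $q=1$ the formula is that of Mel'nikov and Meshkov, and what is new is the proof that it is uniformly asymptotically exact. For $q\neq1$ we believe the formula itself to be new. It replaces the separate approximations of Refs.~\cite{ZD1,ZD2,ZD3} when the barrier is high.

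Nonextensivity of the bath has two effects on the rate. First, the Arrhenius law is lost. At a fixed nonzero value of $\vartheta=(q-1)\beta\Delta V$, the activation energy in the exponent is multiplied by $\ln(1+\vartheta)/\vartheta$. The rate then differs from the ordinary one by a factor exponential in $\beta\Delta V$. Second, energy diffusion ceases to limit the reaction at $\eta\sim(1+\vartheta)T/S$ rather than at $T/S$. For this reason Eqs.~(\ref{high}) and (\ref{low}) contain different powers of the $q$-exponential.

The index in Ref.~\cite{Bagci} describes the decay in time, whereas ours describes the bath. Theorem 2 shows that a Tsallis bath does not by itself produce a $q$-exponential decay over a high barrier. Such a decay needs a further ingredient, for example the frozen distribution of barriers long used for myoglobin \cite{Austin}. A gamma distribution of rates with mean $r$ and relative variance $q'-1<1$ gives $\exp_{q'}(-rt)$ \cite{WW}, and with it the inverse lifetime $(2-q')r$ of Ref.~\cite{Bagci}. In that picture Eq.~(\ref{main}) supplies the rate of each molecule at any viscosity.

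Our results concern one coordinate and friction without memory, and we have not estimated how fast the error vanishes. The condition $\eps\ll\Delta V$ forces $q$ to be close to 1, although it places no upper bound on $\vartheta$. For $q-1$ of order one the noise at the barrier is comparable to $\Delta V$ at every temperature, and we make no claim there.

\appendix

\section{}

We show that a particle well below the barrier rarely crosses it. Along a sequence with $\eps\to0$, define
\begin{align*}
y&=x, & G&=E+k\eta V'(x)v, & \mu&=\eta &&\text{if $\eta$ is bounded},\\
y&=x+v/\eta, & G&=V(y)+v^2/(2\eta^2), & \mu&=1/\eta &&\text{if }\eta\to\infty .
\end{align*}
Here $k>0$ is a small constant. The cross term is the usual device of hypocoercivity \cite{Villani}. We claim that, for $x<b$,
\begin{equation}\label{trap}
|h(z)-\mathbf 1_{y>0}|\le C\exp\{c\,[G(z)-\Delta V]/\eps\}.
\end{equation}

Put $N=v^2+V'(y)^2$. On the set $G\le\Delta V$ we have
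\begin{equation}\label{lyap}
LG\le\mu(C\eps-c_1N),\qquad \eta\Theta(\partial_vG)^2\le C\mu\eps N
\end{equation}
for some $c_1>0$. To see this for bounded $\eta$, note that $V'^2\le CV$, because $V\ge0$ and $V''$ is bounded. So $G\ge E/2$ for small $k$, and $\Theta\le C\eps$ on the set in question. Both bounds then follow from
\[
LG=\eta\big[\Theta-v^2+k(V''v^2-V'^2-\eta V'v)\big],\qquad \partial_vG=v+k\eta V'.
\]
For $\eta\to\infty$, the quantities $y$, $v/\eta$ and $x$ are bounded on that set, so $\Theta\le C\eps(1+v^2)$. Both bounds follow from $|V'(x)-V'(y)|\le C|v|/\eta$ and
\[
\eta LG=-V'(y)V'(x)-v^2-\frac{vV'(x)}{\eta}+\Theta[1+V''(y)],\qquad
\eta\,\partial_vG=V'(y)+\frac v\eta .
\]

By Eq.~(\ref{lyap}), if $c$ is small then $Le^{cG/\eps}\le0$ wherever $G\le\Delta V$ and $N\ge C_1\eps$. The points with $N<C_1\eps$ lie within $O(\sqrt\eps)$ of the three equilibria. They therefore belong to $A$, to $B$, or to $\{G>\Delta V-C_2\eps\}$. Optional stopping shows that the right side of Eq.~(\ref{trap}) bounds the probability of reaching $G\ge\Delta V-C_2\eps$ before $A\cup B$.

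A path that does not reach this level keeps the sign of $y$, because $G\ge\Delta V$ at $y=0$. Since $y<0$ on $A$ and $y>0$ on the entrance of $B$, Eq.~(\ref{trap}) follows. When $\eta\to0$ we have $G\to E$, so $h\to0$ at every point of $\Omega$.

\section{}

We find the limit of $h$ near the saddle in cases (i)--(iii). In each case we follow the particle until $(G-\Delta V)/\eps$ is large and negative, and then apply Eq.~(\ref{trap}).

\emph{Case (i).} Let the initial values of $X=y/\sqrt\eps$ and $Y=v/\sqrt\eps$ converge to $X_0$ and $Y_0$. In the slow time $t'=t/\eta$,
\[
dX=-\eps^{-1/2}V'(x)\,dt'+\sqrt{2\Theta/\eps}\,dW' .
\]
Stop the process when $|X|+|Y|/\eta$ reaches a large number $R$. Until then $|x|\le R\sqrt\eps$, and
\[
Lv^4=-4\eta v^4-4v^3V'+12\eta\Theta v^2\le\eta(C_R\eps^2-v^4).
\]
At any earlier stopping time $\tau\le t'$ this gives
\[
\EE Y_\tau^4+\eta^2\,\EE\int_0^\tau Y^4dt'\le C+C_R\eta^2t' .
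\]
So on bounded intervals of slow time, $\sup|Y|/\eta\to0$ in probability. By Eq.~(\ref{theta}), also $\EE\int|\Theta/\eps-1|\,dt'\to0$. Gronwall's inequality, followed by $R\to\infty$, shows that $X$ converges to the solution of $dX=\omega^2X\,dt'+\sqrt2\,dW'$.

For this solution $e^{-\omega^2t'}X$ tends to a Gaussian variable of mean $X_0$ and variance $\omega^{-2}$. Thus $X\to\pm\infty$ with probabilities $\Phi(\pm\omega X_0)$. At fixed $t'$ we have $(G-\Delta V)/\eps\to-\omega^2X^2/2$. Apply Eq.~(\ref{trap}) at time $t'$, and let first $\eps\to0$ and then $t'\to\infty$. This gives $h\to\Phi(\omega X_0)$. Reversing $v$ does not change $X_0$.

\emph{Case (ii).} Now put $X=x/\sqrt\eps$ and start at $(X,Y)=(0,Y_0)$. On bounded time intervals the process converges to the solution of
\begin{equation}\label{lin}
dX=Y\,dt,\qquad dY=(\omega^2X-\eta_0Y)\,dt+\sqrt{2\eta_0}\,dW .
\end{equation}
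The combination $Y-\lambda X$ is a stable Ornstein--Uhlenbeck process. The combination $U=Y+(\lambda+\eta_0)X$ obeys $dU=\lambda U\,dt+\sqrt{2\eta_0}\,dW$. So $e^{-\lambda t}U$ tends to a Gaussian variable of mean $Y_0$ and variance $\eta_0/\lambda$.

The solution thus goes to infinity in one of the directions $\pm(1,\lambda)$, with probabilities $\Phi(\pm Y_0\sqrt{\lambda/\eta_0})$. The limit of $(G-\Delta V)/\eps$ is the quadratic form $(Y^2-\omega^2X^2)/2-k\eta_0\omega^2XY$. It is negative in these directions because $0<\lambda<\omega$. We conclude as in case (i).

\emph{Case (iii).} Equation (\ref{lin}) with $\eta_0=0$ gives $X=(Y_0/\omega)\sinh\omega t$. So at a suitable fixed time, with probability tending to one, $x$ has the sign of $Y_0$, $|x|\ge c\sqrt\eps$, and $g=v/x$ lies in $(\omega,5\omega/4)$. From then on,
\[
dg=\Big[-\frac{V'(x)}{x}-\eta g-g^2\Big]dt+\frac{\sqrt{2\eta\Theta}}{x}\,dW .
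\]
Stop when $g$ leaves $(\omega/2,2\omega)$ or when $|x|$ reaches a small fixed $d$. The drift is positive for $g\le3\omega/4$ and negative for $g\ge3\omega/2$. Since $|x|\ge c\sqrt\eps\,e^{\omega t/2}$, the noise term has total variance $O(\eta)$. With probability tending to one, $g$ therefore stays in its interval until $|x|=d$.

This takes a time $O(\ln\eps^{-1})$, and $\int v^2dt=\int|v|\,|dx|$ lies between two positive constants. The energy obeys
\begin{equation}\label{dE}
dE=\eta(\Theta-v^2)\,dt+v\sqrt{2\eta\Theta}\,dW .
\end{equation}
Hence, on arrival at $|x|=d$, $(E-\Delta V)/\eps$ is at most $-c\delta+o(\delta)$ plus a term of variance $O(\delta)$. It tends to $-\infty$ in probability. Moreover $V'v<0$ there, so $G\le E$. Equation (\ref{trap}) gives $h\to\mathbf 1_{Y_0>0}$.

\section{}

Here $\delta\to\delta_0\in[0,\infty)$, and we justify the random walk of Ref.~\cite{MM}. Put $\sigma=\eps\sqrt\delta\to0$ and $\mathcal E=(E-\Delta V)/\sigma$. At bounded energies Eq.~(\ref{dE}) becomes
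\begin{equation}\label{de}
d\mathcal E=-\frac{\sqrt\delta}{S}\,v^2dt+O(\sigma)\,dt+v\sqrt{\frac{2\Theta}{\eps S}}\,dW .
\end{equation}
Fix a small $d>0$. We divide the path into arcs outside the strip $|x|\le d$ and passages inside it.

\emph{Arcs.} Suppose that the starting point converges to a point of energy $\Delta V$ with $|x|\ge d$. On bounded time intervals the path converges to the frictionless orbit, which avoids $A$. From $x=d$ with $v>0$, this orbit enters $B$. On the reactant side it follows the separatrix and crosses $x=-d$ with $v>0$ after a finite time.

By Eqs.~(\ref{theta}) and (\ref{de}), the increment of $\mathcal E$ on such an arc converges to a Gaussian variable of mean $-j\sqrt{\delta_0}$ and variance $2j$. Here $j=S^{-1}\int v\,dx$ along the orbit, and $j=1-O(d^2)$ for a full loop. By the strong Markov property, the increments on successive arcs are independent in the limit.

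\emph{Passages.} Start in the strip with $1/R\le|\mathcal E|\le R$, and with $x<0$ if $\mathcal E<0$. Stop at the time $\tau$ when the particle leaves the strip or $\mathcal E$ has changed by half its initial size. Before $\tau$ we have $v^2=2[\sigma\mathcal E+\Delta V-V(x)]$, so $|v|\le Cd$ for small $\eps$. We claim that
\begin{equation}\label{pass}
\EE\int_0^\tau v^2dt\le Cd^2,\qquad \EE\tau\le Cd\sqrt{R/\sigma},
\end{equation}
with $C$ independent of $d$ and $R$.

If $\mathcal E>0$, then $|v|\ge\sqrt{\sigma/R}$. The motion is monotone, and both bounds are immediate. If $\mathcal E<0$, then $-x\ge c\sqrt{\sigma/R}$, $|v|\le C|x|$ and $V'(x)\ge c|x|$. The process $v+\eta x+\int V'dt$ is a martingale, so $\EE\int_0^\tau|x|\,dt\le Cd$. This again gives both bounds.

Equations (\ref{de}) and (\ref{pass}) imply $\EE|\mathcal E_\tau-\mathcal E_0|\le Cd+o(1)$. Hence, except with probability $CRd+o(1)$, the passage ends by leaving the strip. A particle with $\mathcal E>0$ goes through, and one with $\mathcal E<0$ is turned back into the well.

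Now follow a fixed number of loops. Let $\eps\to0$, then $d\to0$, then $R\to\infty$. The restriction $1/R\le|\mathcal E|\le R$ disappears, because the limiting laws are nondegenerate Gaussians. The values of $\mathcal E$ at successive returns to the barrier converge to a random walk with steps of mean $-\sqrt{\delta_0}$ and variance 2. The particle goes to $B$ at the first positive value.

In case (v), start at a point of the separatrix other than the saddle. The walk starts at zero and has no drift, and its first step has variance $2j>0$. It becomes positive almost surely, so $h\to1$.

In case (iv), start at $(0,\pm\sqrt\eps Y)$ with $Y>0$. For the upper sign the particle goes directly to $B$. For the lower sign, $(E-\Delta V)/\eps$ at the $n$th return converges to $Y^2/2+\xi_n$. Since $G-E=O(\eps)$, Eq.~(\ref{trap}) bounds the limiting probability of escaping after more than $n$ returns by $\EE\min\{1,Ce^{c(Y^2/2+\xi_n)}\}$. This tends to zero as $n\to\infty$, which proves Eq.~(\ref{walk}).

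It remains to evaluate $\EE(1-e^M)_+$. Put $P_0=\PP(M<0)$. Splitting at the time of the maximum gives
\[
\EE[e^M;M<0]=P_0\sum_{n\ge1}\EE\big[e^{\xi_n};\ \xi_n<0,\ \xi_i<\xi_n\text{ for }1\le i<n\big].
\]
The weight $e^{\xi_n}$ turns the law of the first $n$ steps into that of their negatives. So the $n$th term is $\PP(\xi_n>0,\ \xi_i>\xi_n\text{ for }1\le i<n)$. Reversing the order of the steps shows that this is the probability that the walk first becomes positive at time $n$. The sum is thus $1-P_0$, and
\[
\EE(1-e^M)_+=P_0-P_0(1-P_0)=P_0^2 .
\]
The Sparre Andersen theorem \cite{Feller} states that $P_0=\exp[-\sum_nn^{-1}\PP(\xi_n>0)]$. Since $\PP(\xi_n>0)=\frac12\mathrm{erfc}(\sqrt{n\delta_0}/2)$, we obtain $P_0^2=\Upsilon(\delta_0)$.

Finally, $\ln[(1-e^{-\delta})/\Upsilon(\delta)]$ is a Riemann sum which tends, as $\delta\to0$, to $\int_0^\infty[\mathrm{erfc}(\sqrt t/2)-e^{-t}]\,dt/t$. This integral is the mean logarithm of twice the square of a standard normal variable, less that of a unit exponential variable. Both means equal minus Euler's constant. Hence $\Upsilon(\delta)/\delta\to1$.

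\section{}

To prove Theorem 2, fix $m>0$ and put $s=mr_q$ and $u(z)=\EE_ze^{-s\tau_B}$. Then $0\le u\le1$, and $u$ is a smooth solution of $Lu=su$ for $x<b$. In the well $(\ln\rho\Theta)'=-1/\Theta\le-c/\eps$. Since $\rho_b^{2-q}=(\rho\Theta)(\Delta V)/(\rho\Theta)(0)$, Theorem 1 gives $s\le Ce^{-c/\eps}$. We first show that $u$ is nearly constant on $A$.

Choose $a<a_1<a_2<\Delta V$. Let $\zeta(E)$ be a smooth cutoff with compact support in $\Omega$, equal to 1 for $E\le a_2$. Multiply $Lu=su$ by $\rho\zeta^2u$ and integrate. The Hamiltonian part of $L$ drops out, and the Cauchy--Schwarz inequality gives $\int\rho\Theta\zeta^2(\partial_vu)^2\le4\int\rho\Theta(\partial_v\zeta)^2$. On $A_1=\{x<0,\ E<a_1\}$ we thus have
\[
\int_{A_1}(\partial_vu)^2dx\,dv\le C\,\frac{(\rho\Theta)(a_2)}{(\rho\Theta)(a_1)}\le Ce^{-c/\eps}.
\]

On a fixed rectangle in $A_1$, take a smooth $\psi(v)$ supported inside its velocity interval, with $\int v\psi\,dv=1$. Put $g(x)=\int v\psi u\,dv$. In $L^2$ of the rectangle, $\|u-g\|\le C\|\partial_vu\|$. The equation for $u$ gives
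\[
g'=\int\big[(V'+\eta v)\psi+\eta\,\partial_v(\Theta\psi)\big]\partial_vu\,dv+s\int\psi u\,dv .
\]
Since $\eta\le e^{o(1/\eps)}$, the norm $\|g'\|$ is exponentially small too. Cover $A$ by finitely many overlapping open rectangles. There is then a constant $\bar u$ such that $\|u-\bar u\|\le Ce^{-c/\eps}$ in $L^2$ of a fixed neighbourhood of $A$.

To make this pointwise we use the H\"older estimate of Ref.~\cite{GIMV}. It concerns solutions of
\[
\partial_tw+Y\partial_Xw=\partial_Y(\mathsf a\,\partial_Yw)+\mathsf b\,\partial_Yw+\mathsf f
\]
in the cylinder $-1<t\le0$, $|X|,|Y|<1$. If $1/2\le\mathsf a\le2$ and $|w|,|\mathsf b|,|\mathsf f|\le1$, then $w$ is H\"older continuous in a smaller cylinder, with a universal exponent $\alpha>0$ and a universal constant.

For $z_*=(x_*,v_*)\in A$, put $D=\eta\Theta(E(z_*))$ and $\ell=\Lambda^{-4}$, and define
\[
w(t,X,Y)=u\big(x_*-v_*\ell t-\sqrt{D\ell^3}\,X,\ v_*+\sqrt{D\ell}\,Y\big).
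\]
We have $c/\Lambda\le D\le C\Lambda$ and $\Theta\ge cT\ge c/\Lambda$, while $E$ varies by $O(\Lambda^{-3/2})$ over the cylinder. So $w$ solves such an equation, with $\mathsf a=\eta\Theta/D=1+O(\Lambda^{-1/2})$, $\mathsf b=O(\Lambda^{-1/2})$ and $\mathsf f=-\ell sw$. Therefore $|u(z)-u(z_*)|\le C(\Lambda^7|z-z_*|)^\alpha$. Averaging over a disc of radius $\Lambda^{-8}$ gives
\[
\sup_A|u-\bar u|\le C\Lambda^{-\alpha}+C\Lambda^8e^{-c/\eps}\longrightarrow0 .
\]

To identify $\bar u$, integrate $e^{-s\times(\text{remaining time})}$ over each life. The ergodic theorem gives
\[
\EE[I\,u(z)]=\frac{\nu}{s}\,\big(1-\langle u\rangle\big),
\]
where $\langle u\rangle$ is the average of $u$ over the points of $\partial A$ at which lives begin. Both $\EE[Iu]$ and $\langle u\rangle$ equal $\bar u+o(1)$, and $\nu/s\to1/m$ by Eq.~(\ref{def}). Hence $u\to1/(1+m)$ uniformly on $A$, for every $m>0$.

It follows that $r_q\tau_B$ converges in law to a unit exponential variable along any sequence of starting points in $A$. The limiting distribution function is continuous, so the convergence is uniform in $t$. This is Eq.~(\ref{surv}).

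\end{document}
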